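\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{indentfirst,cite}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{proposition}{\textbf{Proposition}}[section]
\newtheorem{remark}{\textbf{Remark}}[section]
\newtheorem{definition}{\textbf{Definition}}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf{A}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{On the Cahn-Hilliard equation with logarithmic potential\\ in three dimensions:\\
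loss of the separation property in a bi-Lipschitz ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the Cahn-Hilliard equation with the Flory-Huggins potential, constant mobility and homogeneous Neumann boundary conditions. In two dimensions its solutions stay uniformly away from the pure phases $\pm1$ for positive times. Whether this holds in three dimensions is a long-standing question. We show that the answer is negative in the class of domains that are bi-Lipschitz equivalent to a ball. We construct such a domain, polyhedral away from one boundary point, and a strictly separated initial datum for which the solution reaches the pure phase $-1$ at a positive finite time, while the chemical potential blows up at least at an algebraic rate along a sequence of time intervals. The equation is not modified in any way, and the temperature is arbitrary. The singularity is the end point of an infinite cascade. The emptying of a small chamber causes an abrupt drop of the chemical potential, a chain of smaller chambers amplifies the drop, and the amplified signal empties the next chamber. The question for smooth domains remains open.
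\end{abstract}

\section{Introduction}

This paper is concerned with the Cahn-Hilliard equation \cite{CH}
\begin{align}
\left\{
\begin{array}{ll}
\partial_t\varphi=\Delta\mu,&\quad\text{in }\Omega\times(0,\infty),\\
\mu=-\Delta\varphi+F'(\varphi),&\quad\text{in }\Omega\times(0,\infty),
\end{array}\right.\label{CH}
\end{align}
in a bounded domain $\Omega\subset\R^3$, together with the conditions
\begin{align}
\partial_{\mathbf n}\varphi=\partial_{\mathbf n}\mu=0\quad\text{on }\partial\Omega\times(0,\infty),\qquad
\varphi(0)=\varphi_0\quad\text{in }\Omega.\label{bc}
\end{align}
The order parameter $\varphi$ takes values in $[-1,1]$, the end points being the pure phases of a binary mixture, and $\mu$ is the chemical potential. Throughout, $F$ is the logarithmic (Flory-Huggins) potential
\begin{align}
F(s)=\frac{\Theta}{2}\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\frac{\Theta_c}{2}s^2,
\qquad \Theta>0,\ \Theta_c\ge0.\label{log}
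\end{align}
The flow conserves $\int_\Omega\varphi\,\mathrm dx$ and dissipates the free energy
$E(\varphi)=\int_\Omega\big(\frac12|\nabla\varphi|^2+F(\varphi)\big)\,\mathrm dx$.

A solution has the \emph{instantaneous strict separation property} if for each $\eta>0$ there is $\delta>0$ such that
\begin{align}
\|\varphi(t)\|_{L^\infty(\Omega)}\le1-\delta,\qquad\forall\,t\ge\eta.\label{sep}
\end{align}
When \eqref{sep} holds, the solution never meets the singularities of $F$, and the theory for smooth potentials applies to it.

We recall what is known. In two dimensions, \eqref{sep} was proved by Miranville and Zelik \cite{MZ}. Other proofs are given in \cite{GGM,GGG}, and Gal and Poiatti \cite{GP} found an argument by De Giorgi iteration which covers weaker singularities. For dynamic boundary conditions, the planar result is due to Fukao and Wu \cite{FW} and to Lv and Wu \cite{LvWu}. The latter paper was the starting point of the present one. In three dimensions, separation holds for large times \cite{AW,GP,FW,LvWu}. For all positive times it is known when $F'$ has a sufficiently strong algebraic singularity \cite{MZ,LP}, which excludes \eqref{log}. The logarithmic potential can be treated in three dimensions for related models, such as the nonlocal equation \cite{Po,Gi} and the relaxed system studied in \cite{CGGGR}. For \eqref{CH}--\eqref{log} itself, we know of no published proof of \eqref{sep} for general data and of no published counterexample in any three dimensional domain.

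We construct a counterexample. The result can be summarized as follows (see Theorem \ref{main}).
\begin{itemize}
\item[(1)] Loss of separation. There are a domain $\Omega\subset\R^3$, bi-Lipschitz equivalent to a ball, and a Lipschitz datum with $\|\varphi_0\|_{L^\infty}<1$, such that $\essinf_\Omega\varphi(T^*)=-1$ at some time $T^*\in(0,\infty)$.
\item[(2)] Blow-up of the chemical potential. The infimum of $\mu(t)$ lies below $-(T^*-t)^{-\gamma}$, for some $\gamma>0$, on time intervals accumulating at $T^*$.
\end{itemize}
In such a domain the Poincar\'e and Sobolev inequalities hold with the usual exponents. These are the only properties of the domain used in the De Giorgi arguments of \cite{GP,LvWu}. Thus the gap between two and three dimensions is not a defect of that method. On the other hand, the singularity forms at a boundary point where $\partial\Omega$ is not a Lipschitz graph, and we do not settle the problem for smooth domains.

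The mechanism is as follows. Close to $\varphi=-1$, and for large $|\mu|$, the logarithm acts as the constraint $1+\varphi\ge0$. Our domain consists of small chambers joined by thin tubes. When $1+\varphi$ reaches zero in a chamber, the flux out of it stops, and its chemical potential drops abruptly to that of its neighbor. A much smaller copy of the whole structure is attached close to this chamber, and it receives the drop as a step signal. It contains a chain of chambers of decreasing volume. The discrete bi-Laplacian on such a chain is convectively unstable, so the signal grows as it travels and then empties the last chamber of the copy, with a larger drop than before. The process repeats, and the time intervals form a convergent geometric series. The dimension enters because the conductance of a copy of size $\lambda$ is proportional to $\lambda^{d-2}$. For $d=3$, a small copy therefore has little influence on the part that drives it.

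Several ideas come from earlier work. Domains made of rooms and passages are classical, see \cite{Fr}. The reduction of an equation on such a domain to a system of ordinary differential equations is familiar from dumbbell domains \cite{HV} and graph-like manifolds \cite{EP}. The plan of producing blow-up by a self-similar sequence of designed finite-dimensional circuits is inspired by Tao \cite{Tao}, where the circuits are built into the nonlinearity and not into the domain. De Giorgi's example \cite{DG} is the prototype of a singularity caused by measurable coefficients in the absence of a maximum principle.

Section 2 contains the setting and the main result. Section 3 treats the finite chain. The domain is constructed in Section 4, and Section 5 gives a local estimate which is uniform in its small parameters. The cascade is carried out in Section 6. The Appendix collects some standard tools.

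\section{Main results}

\subsection{Preliminaries and basic settings}

A bounded domain $\Omega\subset\R^d$ is called a \emph{bi-Lipschitz ball} if $\overline\Omega$ is the image of the closed unit ball under a bi-Lipschitz homeomorphism. By a change of variables, such a domain inherits from the ball the Poincar\'e inequality, the Sobolev embeddings of $H^1$ and the compactness of $H^1(\Omega)\subset L^2(\Omega)$. We write $t_\pm=\max\{\pm t,0\}$ and $\one=(1,\dots,1)$.

\subsection{The initial boundary value problem}

\begin{proposition}\label{exist}
Let $\Omega\subset\R^3$ be a bi-Lipschitz ball. Let $\varphi_0\in H^1(\Omega)$ satisfy $|\varphi_0|\le1$ and have mean value in $(-1,1)$. There is a unique pair $(\varphi,\mu)$ with $\varphi(0)=\varphi_0$, $|\varphi|<1$ a.e., and, for all $T>0$,
\[
\varphi\in L^\infty(0,T;H^1)\cap H^1(0,T;(H^1)'),\quad \mu\in L^2(0,T;H^1),\quad F'(\varphi)\in L^2(0,T;L^2),
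\]
such that for a.a. $t>0$ and all $\zeta\in H^1(\Omega)$,
\[
\langle\partial_t\varphi,\zeta\rangle+\int_\Omega\nabla\mu\cdot\nabla\zeta\,\mathrm dx=0,\qquad
\int_\Omega\mu\zeta\,\mathrm dx=\int_\Omega\big(\nabla\varphi\cdot\nabla\zeta+F'(\varphi)\zeta\big)\,\mathrm dx .
\]
It satisfies $E(\varphi(t))+\int_0^t\!\int_\Omega|\nabla\mu|^2\le E(\varphi_0)$, and $\mu\in L^\infty(\eta,T;H^1)$, $\partial_t\varphi\in L^2(\eta,T;H^1)$ for $\eta>0$. The map $\varphi_0\mapsto\varphi\in C([0,T];L^2)$ is continuous with respect to $H^1$ convergence.
\end{proposition}

This is the standard result of \cite{KNP,AW}. Apart from the $H^2$ regularity, which we neither state nor need, its proof uses only the Poincar\'e inequality and the compact embedding. Indeed, the equation is the gradient flow in $(H^1)'$ of a convex functional plus a quadratic perturbation, and $F'(\varphi)\in L^2$ follows by testing with truncations of the monotone part of $F'$.

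\subsection{Statement of main results}

\begin{theorem}\label{main}
There exist a bi-Lipschitz ball $D\subset\R^3$, a point $x_*\in\partial D$ and a number $\gamma>0$ with the following properties. Near every boundary point other than $x_*$, the set $D$ coincides with a Lipschitz polyhedron. Let $\Theta>0$, $\Theta_c\ge0$, and let $\Omega=\varrho_0D$ with $\varrho_0>0$ sufficiently small. Then there are a Lipschitz function $\varphi_0$ with $\|\varphi_0\|_{L^\infty(\Omega)}<1$ and a time $T^*\in(0,\infty)$ such that the solution of \eqref{CH}--\eqref{log} satisfies
\begin{align}
\essinf_{x\in\Omega,\ |x-\varrho_0x_*|<R}\varphi(x,T^*)=-1,\qquad\forall\,R>0.\label{touch}
\end{align}
Moreover, there is a sequence of time intervals in $(0,T^*)$, accumulating at $T^*$, on which
\begin{align}
\essinf_{x\in\Omega}\mu(x,t)\le-(T^*-t)^{-\gamma}\qquad\text{for a.a. }t.\label{rate}
\end{align}
In particular, \eqref{sep} fails for every $\eta\le T^*$.
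\end{theorem}

\begin{remark}\rm
The case $\Theta_c=0$ is allowed, so the singularity is unrelated to the non-convexity of $F$. The mean value of $\varphi_0$ lies in $(-1,1)$ and is close to $-1$.
\end{remark}

\begin{remark}\rm
Pulling the solution back to the round unit ball gives a singular solution of
\[
\rho\,\partial_t\varphi=\operatorname{div}(A\nabla\mu),\qquad \rho\mu=-\operatorname{div}(A\nabla\varphi)+\rho F'(\varphi),
\]
where $\rho(x)$ and the symmetric matrix $A(x)$ are bounded, measurable and uniformly positive. A proof of \eqref{sep} for smooth three dimensional domains must therefore use some property of the Laplacian that is not invariant under bi-Lipschitz maps.
\end{remark}

\section{A finite-dimensional amplifier}\label{s-amp}

For $n\ge4$ and $q\in[0,1)$, define an invertible matrix $\sA$ on $\R^n$ by
\[
(\sA a)_j=a_j-a_{j-1}+q(a_j-a_{j+1}),\qquad a_0:=0,\quad a_{n+1}:=a_n .
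\]
For $q>0$ this is the Laplacian of a chain whose $j$th node has mass $q^j$ and is joined to the preceding node with conductance $q^j$. We set
\[
\sm(a)=a_{n-1},\qquad \sJ(a)=(\sA a)_n-(\sA a)_{n-1}=a_{n-2}-(2+q)a_{n-1}+(1+q)a_n .
\]
For $\kappa,r>0$ and $t\in\R$, let
\begin{align}
Y(t)=\sA^{-1}\big(\one-e^{-t_+\sA^2}\one\big),\qquad a^r(t)=\kappa r\one-r\sA^{-1}\one-Y(t).\label{ar}
\end{align}
Thus $a^r$ is the response of the chain when, at node $0$, the order parameter is held at $\kappa r$ and the chemical potential drops from $-r$ to $-r-1$ at time $0$. For $t>0$ we have $\dot Y=\sA e^{-t\sA^2}\one$, and hence
\begin{align}
\sJ(a^r(t))=\dot Y_n(t)=-\dot a^r_n(t).\label{Jid}
\end{align}

\begin{proposition}\label{amp}
There exist $n\ge4$, $q\in(0,1)$, $\kappa>0$ and $0<r^-<r^+$ with the following properties. For $r\in[r^-,r^+]$, the function $a_n^r$ is positive up to a first zero $t_r>0$, and $a_1^r,\dots,a_{n-1}^r$ are positive on $(-\infty,t_r]$. The numbers $m_r=\sm(a^r(t_r))$ and $J_r=\sJ(a^r(t_r))$ satisfy
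\[
J_r>1,\qquad m_{r^-}/J_{r^-}<r^-,\qquad m_{r^+}/J_{r^+}>r^+ .
\]
\end{proposition}

\begin{proof}
By \eqref{Jid}, the zero $t_r$ is simple whenever $J_r>1$. All the assertions therefore persist under small changes of $q$, and it suffices to treat $q=0$.

\emph{Step 1. Growth along the chain.} For $q=0$ the matrix is the identity minus a shift. Hence $(\mathsf A_0^{-1}\one)_j=j$, the function $Y_j$ does not depend on $n\ge j$, and for $t\ge0$,
\begin{align}
\sum_{j\ge1}\dot Y_j(t)z^{j-1}=e^{-t(1-z)^2},\qquad
\sum_{j\ge1}Y_j(t)z^{j-1}=\frac{1-e^{-t(1-z)^2}}{(1-z)^2}.\label{gen}
\end{align}
On $|z|=1/2$ we have $\operatorname{Re}(1-z)^2\ge1/4$. Cauchy's estimate gives $|\dot Y_j(t)|\le2^{j-1}e^{-t/4}$. Since $Y_j(\infty)=j$, it follows that $Y_j(t)\le j+2$ for $t\ge4j$. Put $M_n=\max_{j\le n}\sup_{t\ge0}Y_j(t)\in[1,\infty)$. We claim that
\begin{align}
Y_n(t)>M_{n-1}+2t\quad\text{for some }n\ge4,\ t>0.\label{claim}
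\end{align}
Otherwise $M_n\le M_{n-1}+8n$ for all $n\ge4$, so that $Y_j(t)\le Cj^2$ for all $j$ and $t$. The series $\sum_j(Cj^2-Y_j(t))z^{j-1}$ then has nonnegative coefficients, and its modulus at $z$ is at most its value at $|z|$. By \eqref{gen}, the latter is bounded in $t$ if $|z|<1$. But $z=\frac34+\frac i2$ satisfies $|z|<1$ and $\operatorname{Re}(1-z)^2<0$, so the series is unbounded at $z$ as $t\to\infty$. This proves \eqref{claim}.

\emph{Step 2. Choice of the parameters.} Fix $n$ as in \eqref{claim}, and let $t_a>0$ be the first time at which $Y_n(t)=M_{n-1}+2t$. Then $\dot Y_n(t_a)\ge2$ and $Y_n(t)<Y_n(t_a)$ for $t<t_a$. Let $t_c>t_a$ be the first later time at which $\dot Y_n=1$. On $[t_a,t_c]$, the function $Y_n$ is strictly increasing and larger than $M_{n-1}$. In particular, $U:=Y_n-Y_{n-1}>0$ there.

Take $\kappa=n+y$ with $y>0$. For $t\in[t_a,t_c)$ put $r(t)=Y_n(t)/y$. For $r=r(t)$ we have
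\[
a^r_j(s)=Y_n(t)+(n-j)r-Y_j(s).
\]
Thus $t_r=t$, the other components are positive, $J_r=\dot Y_n(t)>1$ and $m_r=r+U(t)$. The difference $m_r/J_r-r$ has the sign of
\[
U(t)-r(t)\big(\dot Y_n(t)-1\big).
\]
Choose $y$ so small that this is negative at $t_a$. It is positive at a time $t_b<t_c$ close enough to $t_c$. We take $r^-=r(t_a)$ and $r^+=r(t_b)$.
\end{proof}

From now on $n,q,\kappa,r^\pm$ are fixed. The quantities $t_r,m_r,J_r$ are continuous in $r$. We put $T_0=2+\max_rt_r$, and we fix $K\in(1,2)$, $M\ge\max\{4r^++3,\,2/r^-\}$ and $\delta>0$ such that $|m-m_r|+|J-J_r|\le\delta$ implies
\begin{align}
M^{-1}\le m\le M,\quad K\le J\le M,\qquad
\frac mJ<r^-\ \text{ if }r=r^-,\qquad \frac mJ>r^+\ \text{ if }r=r^+.\label{delta}
\end{align}
We refer to all these numbers as the \emph{amplifier constants}.

\section{Construction of the domain}\label{s-dom}

\subsection{Chambers and tubes}

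The domain depends on three small parameters $\eps\ll\lambda\ll\ell\ll1$. We use the normalized measure $\mathrm d\fm=\eps^{-6}\mathrm dx$. \emph{In Sections \ref{s-dom}--\ref{s-cas}, all spatial integrals and norms are taken with respect to $\fm$}, and $\|\cdot\|$ denotes the $L^2$ norm.

A \emph{tube} of length $L$ and conductance $c$ is a rectangular box of length $L$ whose cross-section is a square of area $\eps^6cL$. It has measure $cL^2$. We use the following pieces:
\begin{itemize}
\item the \emph{chambers} $P_1,\dots,P_n$, which are cubes of side $\eps^2q^{j/3}$, so that $\fm(P_j)=q^j$;
\item the \emph{junction} $Q$, a cube of side $\eps^3$;
\item the \emph{buffer} $B$, a tube of length $\ell$ and conductance $q$;
\item the \emph{links}, which are tubes of length $2\eps^2$.
\end{itemize}
Along the positive $x_1$-axis, starting at $x_1=0$ and centered on the axis, we place in this order
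\[
B,\ P_1,\ \text{link},\ P_2,\ \dots,\ \text{link},\ P_{n-1},\ \text{link},\ Q .
\]
For $2\le j\le n-1$, the link between $P_{j-1}$ and $P_j$ has conductance $q^j$. From the center of the face of $Q$ with outer normal $e_2$, a further link leads in the direction $e_2$ to $P_n$. The links from $Q$ to $P_{n-1}$ and to $P_n$ have the respective conductances
\[
c'=\frac{q^n}{1-\kappa\lambda^2},\qquad c''=\frac{q^n}{\kappa\lambda^2}.
\]
In series they have conductance $q^n$, and $c'/(c'+c'')=\kappa\lambda^2$. Let $S$ be the union of all these closed pieces.

Let $x^0$ be the center of the face of $Q$ with outer normal $e_1$. Put $\mathcal Tx=x^0+\lambda x$, and let $x_*$ be the fixed point of $\mathcal T$. We define
\[
D=\operatorname{int}\bigcup_{k\ge0}\mathcal T^kS .
\]
Let $\Sigma$ and $\Sigma^\circ$ be the cross-sections of $B$ at $x_1=0$ and $x_1=\ell/2$, and let $D^\circ=D\cap\{x_1>\ell/2\}$. If $\eps$ is small compared with $\lambda$, two pieces meet only where they have been attached, and each attaching square lies in the interior of a face of a cube. The \emph{tail} $\mathcal TD$ is attached to $Q$ along $\mathcal T\Sigma$ and has measure $O(\lambda^3)$.

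\begin{lemma}\label{bilip}
$D$ is a bi-Lipschitz ball, and it is locally a Lipschitz polyhedron away from $x_*$.
\end{lemma}

\begin{proof}
The second assertion is clear. The polyhedron $S$ is obtained by successively gluing boxes along boundary discs. It is therefore a piecewise linear ball, with disjoint boundary discs $\Sigma$ and $\mathcal T\Sigma$. Let $\Pi$ be the closed pyramid with base $\Sigma$ and apex $x_*$. There is a piecewise linear homeomorphism $\Psi$ from the frustum $\overline{\Pi\setminus\mathcal T\Pi}$ onto $S$ which is the identity on these two squares (see \cite[Chapter 3]{RS}). Extend it to $\Pi$ by $\Psi\mathcal T=\mathcal T\Psi$ and $\Psi(x_*)=x_*$.

On the union of two consecutive frusta, $\Psi$ is a piecewise linear homeomorphism of compact polyhedra. It is thus bi-Lipschitz, with a constant that is independent of the position by scaling. If two points lie in the $j$th and $k$th frusta with $k\ge j+2$, then their distance and the distance of their images are both comparable to $\lambda^j$. Hence $\Psi:\Pi\to\overline D$ is bi-Lipschitz.
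\end{proof}

The bi-Lipschitz constant depends on $\eps$. The estimates below do not.

\subsection{Uniform inequalities}

For $\phi\in H^1(D)$, let $\phi_j$ be the average over $P_j$, and put $\vec\phi=(\phi_1,\dots,\phi_n)$. Let $\phi_\inn$ and $\phi_\out$ be the averages over $\Sigma$ and $\mathcal T\Sigma$. For $0\le x_1\le\ell$, let $\overline\phi(x_1)$ be the average over the cross-section of $B$. The space of functions in $H^1(D)$ that vanish on $\Sigma$ is denoted by $H^1_\Sigma$. We write $H\phi$ for the harmonic extension of the trace on $\Sigma$, that is, $\phi-H\phi\in H^1_\Sigma$ and $\int\nabla H\phi\cdot\nabla\zeta=0$ for all $\zeta\in H^1_\Sigma$.

We use test functions which are constant on each chamber, constant on $Q\cup\mathcal TD$, affine along each tube of $S$, and zero on $\Sigma$. The function $\chi_j$ equals $1$ on $P_j$ and $0$ on the other chambers. Its value on $Q$ is $\kappa\lambda^2$ for $j=n-1$, is $1-\kappa\lambda^2$ for $j=n$, and is $0$ otherwise. The function $\chi_Q$ equals $1$ on $Q$ and $0$ on all chambers.

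In this section, $C$ depends only on the amplifier constants, and $o(1)$ denotes a quantity that tends to $0$ as $\eps\to0$ with $\ell,\lambda$ fixed. For small $\eps$ we have
\begin{align}
\fm(\operatorname{supp}\chi_1\setminus P_1)\le C\ell^2,\qquad
\fm(\operatorname{supp}\chi_Q)+\fm(\operatorname{supp}\chi_j\setminus P_j)\le C\lambda^3\quad(j\ge2).\label{supp}
\end{align}

\begin{lemma}\label{ineq}
For all $\phi\in H^1(D)$,
\begin{align}
&\|\phi-\phi_\inn\|_{L^6(D)}+\max_j|\phi_j-\phi_\inn|+\max_{[0,\ell]}|\overline\phi-\phi_\inn|\le C\|\nabla\phi\|,\label{sob}\\
&\|\phi-\phi_j\|_{L^2(P_j)}+\|\phi-\overline\phi\|_{L^2(B)}+\|H\phi-\phi_\inn\|\le o(1)\|\nabla\phi\|,\label{osc}\\
&|\phi_\out-\phi_n|\le C\lambda\|\nabla\phi\|,\label{outn}\\
&\int\nabla\phi\cdot\nabla\chi_j=q^j(\sA\vec\phi)_j+o(1)\|\nabla\phi\|\qquad\text{if }j\ge2\text{ or }\phi_\inn=0,\label{node}\\
&\int\nabla\phi\cdot\nabla\chi_Q=(c'+c'')\big[\phi_\out-\phi_n-\kappa\lambda^2(\phi_{n-1}-\phi_n)\big]+o(1)\|\nabla\phi\|.\label{nodeQ}
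\end{align}
Moreover, $\overline{H\phi}\equiv\phi_\inn$. Inequality \eqref{sob} also holds on $D^\circ$, with $\Sigma^\circ$ in place of $\Sigma$. In the estimates that involve only pieces contained in $D^\circ$, the norm of $\nabla\phi$ may be taken over $D^\circ$.
\end{lemma}

\begin{proof}
Every attaching square in $S$ has side at least $\eps^4/C$. By Lemma \ref{boxes}, the average of $\phi$ over such a square differs from its average over the adjacent cube by at most $C\eps\|\nabla\phi\|$. The same lemma shows that the $L^6$ norm of $\phi$ minus its average on a cube, or minus its cross-sectional average on a tube, is at most $C\eps^2\|\nabla\phi\|$. Along a tube of conductance $c$, the cross-sectional average varies by at most $c^{-1/2}\|\nabla\phi\|$. This gives \eqref{outn}, the first two bounds in \eqref{osc}, the last two in \eqref{sob}, and
\[
\|\phi-\phi_\inn\|_{L^6(S)}+|\phi_\out-\phi_\inn|\le C\|\nabla\phi\|_{L^2(S)}.
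\]
Rescaling this inequality to each $\mathcal T^iS$, we obtain
\[
\|\phi-\phi_\inn\|_{L^6(\mathcal T^kS)}\le C\sum_{i\le k}\lambda^{(k-i)/2}\|\nabla\phi\|_{L^2(\mathcal T^iS)}.
\]
Young's inequality for sequences completes the proof of \eqref{sob}. The proof on $D^\circ$ is the same.

If $\chi$ is affine along a tube of conductance $c$, the integral of $\nabla\phi\cdot\nabla\chi$ over the tube equals $c$ times the increment of $\chi$ times the increment of the cross-sectional average of $\phi$. Replacing averages over end faces by averages over cubes gives \eqref{node} and \eqref{nodeQ}. In \eqref{node} the average over $Q$ cancels, by the choice of $\chi_j|_Q$.

Finally, test the equation for $H\phi$ with functions that depend only on $x_1$ in $B$ and are constant beyond $B$. This shows that $\overline{H\phi}$ is constant. Hence $\psi=H\phi-\phi_\inn$ satisfies $\|\psi\|_{L^2(B)}\le o(1)\|\nabla\phi\|$. Caccioppoli's inequality, with a cut-off in the first half of $B$, gives $\|\nabla\psi\|_{L^2(D^\circ)}\le C\ell^{-1}\|\psi\|_{L^2(B)}$. The last bound in \eqref{osc} follows from \eqref{sob} on $D^\circ$.
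\end{proof}

\subsection{The linear response}

Let $\cA$ be the operator $-\Delta$ in $L^2(D)$ with form domain $H^1_\Sigma$. By \eqref{sob} we have $\cA\ge c>0$, with $c$ depending only on the amplifier constants. The spectral theorem gives
\begin{align}
\|\nabla\cA^ke^{-t\cA^2}g\|\le Ct^{-(2k+1)/4}e^{-c't}\|g\|,\qquad k=0,1,3,\label{semi}
\end{align}
where, here and in the time integrals below, $c'$ stands for a positive decay rate depending only on $c$. The counterpart of \eqref{ar} is
\[
V^r(t)=\kappa r-r\cA^{-1}1-Z(t),\qquad Z(t)=\cA^{-1}\big(1-e^{-t_+\cA^2}1\big).
\]

\begin{lemma}\label{lin}
There are $\ell>0$ and $0<\tau_0\le c_0\le1/9$ such that the following holds when $\lambda$, and then $\eps$, are small. For $0<\tau\le\tau_0$ and $r\in[r^-,r^+]$, there is $s_r\in(0,T_0-1)$, continuous in $r$, such that
\begin{itemize}
\item[(i)] $V^r_n(s_r)=\tau$, and $V^r_j(t)\ge\tau$ for all $j$ and all $t\le s_r$;
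\item[(ii)] $|\sm(\vec V^r(t))-m_r|+|\sJ(\vec V^r(t))-J_r|\le\delta/2$ for $t\in[s_r,s_r+9\tau]$;
\item[(iii)] $3c_0\le\overline{V^r}(x_1,t)\le(3c_0)^{-1}$ for $0\le x_1\le\ell$ and $t\le s_r+9\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cA\phi=g$. By \eqref{supp} and \eqref{node},
\[
\sA\vec\phi=\vec g+O(\ell)\|g\|.
\]
Moreover $\overline\phi''=-\overline g$, so $\overline\phi$ differs from the affine interpolation of its end values by $O(\ell)\|g\|$. We apply this to $\cA^{-1}1$, to $Z$, and to $z=e^{-t\cA^2}1$. The last function satisfies $\cA z=\partial_tZ$ and $\|\cA z\|\le Ct^{-1/2}$. We obtain
\[
\frac{\mathrm d}{\mathrm dt}\vec Z=\sA(\one-\sA\vec Z)+O\big(\ell(1+t^{-1/2})\big),\qquad \vec Z(0)=0.
\]
Hence $\vec V^r-a^r=O(\ell)$ on $(-\infty,T_0]$. The same holds for the time derivatives on compact subintervals of $(0,T_0]$. In addition, $\overline{V^r}$ is within $O(\ell)$ of the affine interpolation between $\kappa r$ and $a_1^r$.

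By Proposition \ref{amp}, there is $\tau_1>0$, independent of $r$, with the following properties. On $[t_r-\tau_1,t_r+\tau_1]$ we have $\dot a_n^r\le-1$, and (ii) holds for $a^r$ with $\delta/4$ in place of $\delta/2$. The components $a_j^r$ with $j<n$ are bounded below by a positive constant up to $t_r+\tau_1$, and $a_n^r$ is so up to $t_r-\tau_1/2$. Fix $\ell$, $c_0$ and $\tau_0$ small compared with these constants. Then $V_n^r$ is strictly decreasing on $[t_r-\tau_1,t_r+\tau_1]$, and we let $s_r$ be the time in this interval at which it equals $\tau$.
\end{proof}

The numbers $\ell,c_0,\tau_0$ are now fixed.

\section{Regularity of rescaled solutions}\label{s-reg}

Let $(\varphi,\mu)$ solve \eqref{CH}--\eqref{log} in $\Omega=\varrho_0D$. For $k\ge0$, $N>0$, a time $\widetilde t$, and $\varrho=\varrho_0\lambda^k$, define $(v,\nu)$ on $D$ by
\begin{align}
\begin{aligned}
\varphi(\varrho_0\mathcal T^kx,\ \widetilde t+\varrho^4t)&=-1+N\varrho^2v(x,t),\\
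\mu(\varrho_0\mathcal T^kx,\ \widetilde t+\varrho^4t)&=F'(-1+N\varrho^2)+N\nu(x,t).
\end{aligned}\label{resc}
\end{align}
We call $(v,\nu)$ a \emph{rescaled solution with parameters $(N,\varrho)$}. We have $v>0$ a.e., and
\begin{align}
\partial_tv=\Delta\nu,\qquad \nu=-\Delta v+f(v)\label{req}
\end{align}
in the weak sense with test functions in $H^1_\Sigma$, where
\[
f(v)=b(v)-\Theta_c\varrho^2(v-1),\qquad
b(v)=\frac{\Theta}{2N}\Big(\ln v+\ln\frac{2-N\varrho^2}{2-N\varrho^2v}\Big).
\]
Put
\[
\varsigma=(1+\Theta)N^{-1}+(1+\Theta_c+N)\varrho^2 .
\]
The function $b$ is increasing, $b(1)=0$ and $f'\ge-\varsigma$. Moreover, $f\to0$ in $C^\infty_{\rm loc}(0,\infty)$ as $\varsigma\to0$. From now on, $o(1)$ denotes a quantity that tends to $0$ as $(\eps,\varsigma)\to0$, with all other parameters fixed.

The first lemma says that the nonlinearity is negligible on pieces where the average of $v$ is not too small.

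\begin{lemma}\label{small}
Suppose that, at a given time, $\|v\|_{H^1}+\|\nu\|_{H^1}+\|f(v)\|_{L^6}\le\lambda^{-5}$ on the piece under consideration.
\begin{itemize}
\item[(i)] If $v_j\ge\lambda^5$, then $\|f(v)\|_{L^2(P_j)}=o(1)$. If $\min\overline v\ge\lambda^5$, then $\|f(v)\|_{L^2(B)}=o(1)$.
\item[(ii)] $|v-\overline v|\le o(1)$ pointwise in $B':=B\cap\{\ell/4\le x_1\le3\ell/4\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{osc}, outside a set of measure $o(1)$ the values of $v$ lie in a compact subset of $(0,\infty)$ that is independent of $\eps$ and $\varsigma$. There $f(v)=o(1)$. On the exceptional set we use H\"older's inequality and the $L^6$ bound.

(ii) Extend $v$ to the slab $(0,\ell)\times\R^2$ by repeated even reflection in the lateral faces of $B$. The extension is periodic in $x_2$ and $x_3$, with period $O(\eps^3)$. Both it and its Laplacian are bounded in $L^2_{\rm loc}(\mathrm dx)$, uniformly in $\eps$. Interior elliptic regularity gives a uniform $C^{1/2}$ bound, so the oscillation over a cross-section is $O(\eps^{3/2})$.
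\end{proof}

For a time interval $I$, we write
\[
\mathcal N(I)=\esssup_{t\in I}\Big(\|v\|_{H^1(D^\circ)}+\|\nu\|_{H^1(D^\circ)}+\|f(v)\|_{L^6(D^\circ)}\Big)+\|\partial_tv\|_{L^2(I;H^1(D^\circ))}.
\]
The next estimate explains the role of the buffer. Pointwise control in $B'$ yields control on all of $D^\circ$, whatever happens in the chambers. This will prevent the constants from growing along the cascade.

\begin{lemma}\label{local}
There are $C_*,c_*>0$, depending only on $\ell$, $c_0$ and the amplifier constants, with the following property when $\varsigma$ is small. Suppose that
\[
c_0\le v\le c_0^{-1}\ \text{ in }B'\times[t_1-1,t_2],\qquad
\|\nabla\nu\|^2_{L^2(D^\circ)}\le\Lambda\ \text{ a.e. in }(t_1,t_2).
\]
Then $\mathcal N([t,t'])\le C_*$ whenever $t_1\le t\le t'\le\min\{t+1,t_2\}$ and $\Lambda e^{-c_*(t-t_1)}\le1$.
\end{lemma}

\begin{proof}
In this proof all norms are taken over $D^\circ$. After reflection, $v$ solves $\partial_tv+\Delta^2v=\Delta f(v)$ in a slab. By Lemma \ref{interior}, the derivatives of $v$ and $\nu$ of any given order are bounded near $\Sigma^\circ\times[t_1,t_2]$, uniformly in $\eps,\lambda,\varsigma$. Since $\eps^{-6}|\Sigma^\circ|=q\ell$, all boundary terms on $\Sigma^\circ$ below are bounded by a constant.

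For $h>0$ and $t\le t_2-h$, put
\[
w=\frac{v(t+h)-v(t)}h,\qquad \xi=\frac1h\int_t^{t+h}\nu\,\mathrm ds .
\]
Then $\Delta\xi=w$ and $\partial_t\xi=-\Delta w+h^{-1}[f(v(t+h))-f(v(t))]$. Since $f'\ge-\varsigma$,
\begin{align}
\frac12\frac{\mathrm d}{\mathrm dt}\|\nabla\xi\|^2\le-\int w\,\partial_t\xi+C\le-\|\nabla w\|^2+\varsigma\|w\|^2+C.\label{second}
\end{align}
By \eqref{sob} on $D^\circ$, we have $\|w\|\le C(1+\|\nabla w\|)$ and
\[
\|\nabla\xi\|^2\le\|w\|\|\xi\|+C\le C\|w\|(1+\|\nabla\xi\|)+C .
\]
Hence
\[
\frac{\mathrm d}{\mathrm dt}\|\nabla\xi\|^2+c_*\|\nabla\xi\|^2+\frac12\|\nabla w\|^2\le C .
\]
Integrating and letting $h\to0$, we obtain the bounds for $\nu$ and $\partial_tv$.

Testing the second equation in \eqref{req} with $v-1$ bounds $\|v\|_{H^1}$. Finally, test it with $b_R(v)^5$, where $b_R$ is the truncation of $b$ at the levels $\pm R$. The gradient term is nonnegative. Letting $R\to\infty$, we get $\|b(v)\|_{L^6}\le C(1+\|\nu\|_{L^6}+\|v\|_{L^6})$.
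\end{proof}

\section{Loss of the separation property}\label{s-cas}

The remaining constants are chosen in the following order.
\begin{enumerate}
\item A small $\tau\in(0,\tau_0]$, depending on $C_*$ and the constants fixed before it.
\item A large $C_1\ge C_*$, depending on $\tau$ (see Lemma \ref{start}).
\item A small $\lambda$, depending on all of the above. In particular, $M\lambda^2<1$.
\item Small $\eps$ and $\varsigma_0$, such that for $\varsigma\le\varsigma_0$ each of the finitely many terms $o(1)$ below is at most $\lambda^{10}$.
\end{enumerate}
In this section, $C$, $c$ and the implied constants may depend on $\tau$ and $C_1$ unless we say otherwise. They never depend on $\lambda,\eps,\varsigma$ or on the generation $k$. We abbreviate $\sm(t)=\sm(\vec v(t))$ and $\sJ(t)=\sJ(\vec v(t))$.

\begin{definition}\rm
A rescaled solution with $\varsigma\le\varsigma_0$ is \emph{primed} on $I=[t_0,t_0+9\tau]$ if
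\[
\mathcal N(I)\le C_1,\qquad \frac\tau2\le v_n(t_0)\le2\tau,\qquad
M^{-1}\le\sm(t)\le M,\quad K\le\sJ(t)\le M\quad\text{on }I .
\]
\end{definition}

Fix a continuous function $\psi:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For a primed solution we define
\begin{align}
t^*=t_0+\int_I\psi\big(\lambda^{-9/2}v_n(t)\big)\,\mathrm dt,\qquad J=\sJ(t^*),\qquad r=\frac{\sm(t^*)}{J}.\label{tstar}
\end{align}
The number $t^*$ approximates the time at which $P_n$ becomes empty, and it depends continuously on the solution. We call $r$ the \emph{ratio} of the primed solution. Its \emph{successor} is
\begin{align}
\hat v(x,s)=\frac{v(\mathcal Tx,t^*+\lambda^4s)}{J\lambda^2},\qquad
\hat\nu(x,s)=\frac{\nu(\mathcal Tx,t^*+\lambda^4s)-f(J\lambda^2)}{J}.\label{succ}
\end{align}
This is a rescaled solution with parameters $(JN,\lambda\varrho)$, and we denote its nonlinearity by $\hat f$. The value of $\varsigma$ does not increase, and $f(J\lambda^2)=o(1)$.

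\subsection{The emptying of a chamber}

We first show that the successor receives a step signal through $\Sigma$.

\begin{lemma}\label{contact}
Let $(v,\nu)$ be primed on $I$. Then $t^*\ge t_0+\tau/(6M)$, and $\nu_{n-1}\le-1/2$ a.e. on $I$. The interval $\hat I=[-\lambda^{-3},T_0]$ corresponds under \eqref{succ} to a subinterval of $I$, and on $\hat I$ the following hold.
\begin{itemize}
\item[(a)] With norms taken over $D$, we have $\|\hat v\|_{H^1}\le C\lambda^{-5/2}$ and
\[
\|\hat\nu\|_{H^1}+\|\hat f(\hat v)\|_{L^6}+\|\nabla\partial_s\hat v\|_{L^2(\hat I;L^2)}\le C\lambda^{-1/2}.
\]
\item[(b)] $c\lambda^2s_--C\lambda^{1/2}\le\hat v_\inn-\kappa r\le C\lambda^2s_-+C\lambda^{1/2}$.
\item[(c)] $\frac{\mathrm d}{\mathrm ds}\hat v_\inn$ is the sum of a term $O(\lambda^2)$ and a term of norm $O(\lambda)$ in $L^2(\hat I)$.
\item[(d)] The function $g=\hat\nu_\inn+r+1_{\{s>0\}}$ satisfies $|g|\le C$. Its integral over any subinterval of length at most one is $O(\lambda^{1/2})$.
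\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. The equations for the averages.} Test \eqref{req} with $\chi_{n-1}$, $\chi_n$ and $\chi_Q$, all of which are supported in $\overline{D^\circ}$. By \eqref{supp}, the integral of a function over the part of these supports outside the chambers is at most $C\lambda^{5/2}$ times its $L^6$ norm. Let $f_j$ be the average of $f(v)$ over $P_j$. Lemma \ref{ineq} and the bound $\mathcal N(I)\le C_1$ give, a.e. on $I$,
\begin{align}
\nu_n&=v_n-\sm+f_n+O(\lambda^{5/2}),\label{e1}\\
\nu_{n-1}&=v_n-\sm-\sJ+O(\lambda^{5/2}),\label{e2}\\
\dot v_n&=\nu_{n-1}-\nu_n+\mathcal R,\qquad\|\mathcal R\|_{L^2(I)}\le C\lambda^{5/2},\label{e3}\\
v_\out&=(1-\kappa\lambda^2)v_n+\kappa\lambda^2\sm+O(\lambda^{9/2}).\label{e4}
\end{align}
In \eqref{e2} we used $f_{n-1}=o(1)$, which follows from $v_{n-1}\ge M^{-1}$ and Lemma \ref{small}. Likewise, $f_n=o(1)$ whenever $v_n\ge\lambda^5$. Since $\partial_tv\in L^2(I;H^1(D^\circ))$, the functions $\sm$ and $\sJ$ are bounded in $C^{1/2}(I)$.

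\emph{Step 2. The emptying time.} While $v_n\ge\lambda^5$, we have $\dot v_n=-\sJ+O(\lambda^{5/2})+\mathcal R$. On every interval $[t,t']$ on which $v_n\ge\lambda^5$, the Cauchy-Schwarz and Young inequalities therefore give
\[
\tfrac14(t'-t)-C\lambda^5\le v_n(t)-v_n(t')\le2M(t'-t)+C\lambda^5 .
\]
Thus $v_n$ reaches the value $\lambda^5$ at a first time $\bar t$, and $\tau/(5M)\le\bar t-t_0\le8\tau+C\lambda^5$. Moreover,
\begin{align}
\begin{cases}
\frac14(\bar t-t)-C\lambda^5\le v_n(t)\le2M(\bar t-t)+C\lambda^5,&t\le\bar t,\\[1mm]
0\le v_n(t)\le C\lambda^5,&t\ge\bar t.
\end{cases}\label{vn}
\end{align}
For the second line, apply the preceding inequality on the components of $\{t>\bar t:v_n(t)>\lambda^5\}$. It follows that $\bar t-C\lambda^{9/2}\le t^*\le\bar t$. This proves the assertions on $t^*$ and $\hat I$. The bound on $\nu_{n-1}$ follows from \eqref{e2} and $v_n\le3\tau$.

\emph{Step 3. Rescaling.} Part (a) is the rescaled form of $\mathcal N(I)\le C_1$ and \eqref{sob}. For $s\in\hat I$ we have $|t-t^*|\le\lambda$, and so $\sm/J=r+O(\lambda^{1/2})$ and $\sJ/J=1+O(\lambda^{1/2})$. Since $\hat v_\inn=v_\out/(J\lambda^2)$, part (b) follows from \eqref{e4} and \eqref{vn}.

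By \eqref{e3}, and by \eqref{outn} applied to $\partial_tv$, the derivative $\dot v_\out$ is the sum of a bounded term and a term of norm $O(\lambda)$ in $L^2(I)$. Now $\frac{\mathrm d}{\mathrm ds}\hat v_\inn=\lambda^2\dot v_\out/J$, and passing from $t$ to $s$ multiplies $L^2$ norms by $\lambda^{-2}$. This proves (c).

By \eqref{outn}, $\hat\nu_\inn=\nu_n/J+O(\lambda)$, so $g$ is bounded. For $t<\bar t$, equations \eqref{e1} and \eqref{vn} give $\hat\nu_\inn=-r+O(\lambda^{1/2})$. For $t>\bar t$, equations \eqref{e2}, \eqref{e3} and \eqref{vn} give
\[
\hat\nu_\inn=-r-1+J^{-1}(\mathcal R-\dot v_n)+O(\lambda^{1/2}).
\]
Over an $s$-interval of length at most one in this range, the integral of $\dot v_n$ is $\lambda^{-4}O(\lambda^5)$ by \eqref{vn}, and that of $\mathcal R$ is $\lambda^{-2}O(\lambda^{5/2})$. Since $\bar t$ corresponds to $s=O(\lambda^{1/2})$, we obtain (d).
\end{proof}

\subsection{Passage to the next generation}

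\begin{proposition}\label{step}
Let $(v,\nu)$ be primed, with ratio $r\in[r^-,r^+]$. Then its successor is primed on $[s_r,s_r+9\tau]$, and on this interval
\begin{align}
|\sm(\vec{\hat v})-m_r|+|\sJ(\vec{\hat v})-J_r|\le\delta.\label{close}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1. Comparison with the linear response.} Put $e=\hat v-H\hat v\in H^1_\Sigma$. By \eqref{req},
\[
\cA e=\hat\nu-\hat f(\hat v),\qquad \cA(\hat\nu-H\hat\nu)=-\partial_s\hat v .
\]
The first identity and Lemma \ref{contact}(a) give $\|\nabla e\|\le C\lambda^{-1/2}$. Together, the two identities give
\[
\partial_se+\cA^2e=\cA\big(H\hat\nu-\hat f(\hat v)\big)-H\partial_s\hat v,
\]
which is understood componentwise in an eigenbasis of $\cA$. The function $V^r-\kappa r$ solves the same equation with the right-hand side $\cA(-r-1_{\{s>0\}})$. Let
\[
d=e-(V^r-\kappa r),\qquad s_0=-\lambda^{-3}.
\]
By Lemma \ref{ineq} and Lemma \ref{contact}(a),
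\begin{align}
\hat v_j=V^r_j+d_j+(\hat v_\inn-\kappa r)+o(1),\qquad
\overline{\hat v}=\overline{V^r}+\overline d+(\hat v_\inn-\kappa r).\label{rep}
\end{align}
We claim that, for $s\in\hat I$,
\begin{align}
\|\nabla d(s)\|\le C\lambda^{-1/2}e^{-c'(s-s_0)}+C\lambda^{1/8}
+C_0\int_{s_0}^s\frac{e^{-c'(s-s')}}{(s-s')^{3/4}}\,\|\hat f(\hat v(s'))\|\,\mathrm ds',\label{duh}
\end{align}
where $C_0$ depends only on the amplifier constants.

We use Duhamel's formula and \eqref{semi}. These give the first and the last term of \eqref{duh} directly. By \eqref{osc}, we may replace $H\hat\nu$ by $\hat\nu_\inn$ and $H\partial_s\hat v$ by $\frac{\mathrm d}{\mathrm ds}\hat v_\inn$, at the cost of an error $o(1)$. The kernel $\sigma^{-1/4}e^{-c'\sigma}$ belongs to $L^1\cap L^2(0,\infty)$. Hence the term with $\frac{\mathrm d}{\mathrm ds}\hat v_\inn$ is $O(\lambda)$, by Lemma \ref{contact}(c). It remains to estimate
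\[
\int_0^{s-s_0}g(s-\sigma)\,\nabla\cA e^{-\sigma\cA^2}1\,\mathrm d\sigma .
\]
The range $\sigma<\lambda^{1/2}$ contributes $O(\lambda^{1/8})$, since $g$ is bounded. On the remaining range we integrate by parts. By Lemma \ref{contact}(d), the primitive of $g(s-\cdot)$ is $O(\lambda^{1/2}(1+\sigma))$. Using \eqref{semi} with $k=1,3$, we obtain a contribution $O(\lambda^{1/2}\lambda^{-3/8})$. This proves \eqref{duh}.

\emph{Step 2. The source is small while the averages are positive.} The tail $\mathcal TD$ has measure $O(\lambda^3)$. The links and the junction of $S$ have measure $o(1)$. By H\"older's inequality and Lemma \ref{contact}(a), the $L^2$ norm of $\hat f(\hat v)$ over these sets is at most $C\lambda\cdot\lambda^{-1/2}$. With Lemma \ref{small}, we obtain
\begin{align}
\|\hat f(\hat v(s))\|\le C\lambda^{1/2}\qquad\text{whenever }\ \min_j\hat v_j(s)\ge\tau/2\ \text{ and }\ \min\overline{\hat v}(\cdot,s)\ge\tau/2.\label{fsmall}
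\end{align}

\emph{Step 3. Up to the time $s_r$.} On $[s_0,s_0/2]$, Lemma \ref{contact}(b) gives $\hat v_\inn\ge c\lambda^{-1}$, while $\|\nabla e\|\le C\lambda^{-1/2}$. So \eqref{fsmall} applies, and \eqref{duh} yields $\|\nabla d(s_0/2)\|\le C\lambda^{1/8}$.

Let $s\in[s_0/2,s_r]$, and suppose that $\|\nabla d\|\le\lambda^{1/9}$ on $[s_0/2,s]$. By \eqref{rep}, Lemma \ref{lin} and the lower bound in Lemma \ref{contact}(b), all the averages in \eqref{fsmall} are at least $\tau/2$ on this interval. Then \eqref{duh} improves the bound to $C\lambda^{1/8}$. Since $d$ is continuous in $H^1$,
\begin{align}
\|\nabla d\|\le C\lambda^{1/8}\quad\text{on }[s_0/2,s_r].\label{dsmall}
\end{align}
For $s\ge-\lambda^{-1}$ we have $\hat v_\inn=\kappa r+O(\lambda^{1/2})$. In particular, $\tau/2\le\hat v_n(s_r)\le2\tau$.

\emph{Step 4. Beyond the time $s_r$.} The chamber $P_n$ now empties, and \eqref{fsmall} no longer applies. By \eqref{sob}, there is $\delta_0>0$, depending only on $c_0$ and the amplifier constants, such that
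\[
\|\nabla d\|\le\delta_0\quad\Longrightarrow\quad \max_j|d_j|+\max|\overline d|\le\min\{c_0,\delta/20\}.
\]
Let $s^\sharp$ be the largest time in $[s_r,s_r+9\tau]$ such that $\|\nabla d\|\le\delta_0$ on $[s_r,s^\sharp]$. By \eqref{rep}, \eqref{dsmall}, Lemma \ref{lin}(iii) and Lemma \ref{small}, on $[-\lambda^{-1},s^\sharp]$ we have
\[
c_0\le\hat v\le c_0^{-1}\ \text{ in }B',\qquad \|\hat f(\hat v)\|_{L^2(B)}=o(1).
\]
Apply Lemma \ref{local} to the successor, with $t_1=1-\lambda^{-1}$ and $\Lambda=C\lambda^{-1}$. For small $\lambda$ we have $\Lambda e^{-c_*(s_r-t_1)}\le1$, and therefore
\[
\mathcal N([s_r,s^\sharp])\le C_* .
\]
This bounds $\hat f(\hat v)$ on $D^\circ$ during $[s_r,s^\sharp]$. Inserting this bound and \eqref{fsmall} into \eqref{duh} gives
\[
\|\nabla d\|\le C\lambda^{1/8}+C_0'C_*\tau^{1/4}\quad\text{on }[s_r,s^\sharp],
\]
where $C_0'$ depends only on the amplifier constants. We require $C_0'C_*\tau^{1/4}\le\delta_0/4$. This condition involves neither $C_1$ nor $\lambda$. For small $\lambda$ it follows that $\|\nabla d\|\le\delta_0/2$ on $[s_r,s^\sharp]$, and so $s^\sharp=s_r+9\tau$.

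Now \eqref{close} follows from \eqref{rep} and Lemma \ref{lin}(ii). Together with \eqref{delta} and $C_*\le C_1$, this shows that the successor is primed.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $N_0=1/\varrho_0$, with $\varrho_0$ so small that $\varsigma\le\varsigma_0$. We use \eqref{resc} with $k=0$ and $\widetilde t=0$. For $p\in[r^-,4r^+]$, put $p'=2+(2+q)p$ and
\[
v^p_0=p'+(p-p')\chi_{n-1}+(\tau-p')\chi_n .
\]
This function is Lipschitz and takes values in $[\tau,p']$. Hence $\varphi_0=-1+\varrho_0v_0^p(\cdot/\varrho_0)$ is strictly separated from $\pm1$.

\begin{lemma}\label{start}
If $\tau$ is small and $C_1$ is large, the solution starting from $v_0^p$ is primed on $[\tau^3,\tau^3+9\tau]$. Its ratio is smaller than $r^-$ for $p=r^-$, and larger than $r^+$ for $p=4r^+$.
\end{lemma}

\begin{proof}
In this proof the constants are independent of $\tau$ and $C_1$. The equations hold on all of $D$ with Neumann conditions. We have $\|\nabla v_0^p\|\le C$ and $\int_1^vf\ge-\frac\varsigma2(v-1)^2$. The energy inequality, the conservation of mass and \eqref{sob} give
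\[
\sup_t\|v\|_{H^1}^2+\int_0^\infty\|\nabla\nu\|^2\,\mathrm dt\le C .
\]
Inequality \eqref{second} holds on $D$ without the additive constant, and $w$ has mean value zero. Thus $\|\nabla\nu\|$ is non-increasing, and
\[
\|\nabla\nu(t)\|^2+\int_t^\infty\|\partial_tv\|_{H^1}^2\,\mathrm ds\le C/t .
\]
The mean value $\langle v\rangle$ lies in a fixed compact subset of $(0,\infty)$, so $|b(v)|\le Cb(v)(v-\langle v\rangle)+C$. Testing the second equation with $v-\langle v\rangle$ bounds $\|b(v)\|_{L^1}$, and hence $|\langle\nu\rangle|$, by $C(1+\|\nabla\nu\|)$. The $L^6$ bound for $f(v)$ follows as in Lemma \ref{local}. Therefore $\mathcal N([\tau^3,\tau^3+9\tau])\le C\tau^{-3/2}$, and we take $C_1=\max\{C_*,C\tau^{-3/2}\}$.

Testing the first equation with $\chi_j$, for $j\ge2$, and using \eqref{supp}, we get
\[
|v_j(t)-v_j(0)|\le Ct^{1/2}+C\lambda^{5/2}.
\]
Initially $v_n=\tau$, $\sm=p$ and $\sJ=2+(1+q)\tau$. Thus $v_n(\tau^3)=\tau+O(\tau^{3/2})$, and on the whole interval $\sm=p+O(\tau^{1/2})$ and $\sJ=2+O(\tau^{1/2})$. The solution is therefore primed, and its ratio is $p/2+O(\tau^{1/2})$.
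\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\emph{Step 1. Choice of the initial datum.} Call the solution of Lemma \ref{start} generation $0$, and call the successor of generation $k$ generation $k+1$. We construct compact intervals $[r^-,4r^+]=W_0\supset W_1\supset\cdots$ with the following properties:
\begin{itemize}
\item for $p\in W_k$, the generations $0,\dots,k$ are primed;
\item the scaling parameters, the time interval and the ratio $r_k(p)$ of generation $k$ are continuous on $W_k$;
\item $r_k$ takes a value below $r^-$ and a value above $r^+$ on $W_k$.
\end{itemize}
For $k=0$ this follows from Lemma \ref{start}, Proposition \ref{exist} and \eqref{tstar}. Given $W_k$, choose a compact subinterval $W_{k+1}$ that $r_k$ maps onto $[r^-,r^+]$. By Proposition \ref{step}, generation $k+1$ is primed for $p\in W_{k+1}$. Continuity follows from \eqref{tstar}, \eqref{succ}, the continuity of $s_r$, and Proposition \ref{exist}. By \eqref{close} and \eqref{delta}, we have $r_{k+1}<r^-$ where $r_k=r^-$, and $r_{k+1}>r^+$ where $r_k=r^+$. This completes the induction. We fix $p\in\bigcap_kW_k$.

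\emph{Step 2. The singular time.} Generation $k$ has parameters $(N_k,\varrho_k)$, with
\[
\varrho_k=\lambda^k\varrho_0,\qquad K^kN_0\le N_k\le M^kN_0 .
\]
Let $I_k$ be the interval, in the original time variable, on which it is primed. The intervals $I_k$ are compact and nested, and $|I_k|=9\tau\varrho_k^4$. Their intersection is a single point $T^*\ge\tau^3\varrho_0^4>0$.

At the time $T^*$, the average of $1+\varphi$ over the cube $\varrho_0\mathcal T^kP_{n-1}$ is at most
\[
MN_k\varrho_k^2\le M\varrho_0(M\lambda^2)^k,
\]
which tends to $0$ as $k\to\infty$. These cubes converge to $\varrho_0x_*$, and \eqref{touch} follows.

\emph{Step 3. The chemical potential.} By Lemma \ref{contact} and \eqref{resc}, for a.a. $t\in I_k$ the average of $\mu$ over the same cube is at most $\Theta_c-N_k/2$. Let $I_k'$ be the initial part of $I_k$ of length $\tau\varrho_k^4/(12M)$. Since $s_r>0$, Lemma \ref{contact} shows that $I_k'$ precedes $I_{k+1}$ by at least the same length. Thus $T^*-t\ge c\lambda^{4k}$ on $I_k'$, with $c>0$ independent of $k$. Choose $\gamma>0$ with $\lambda^{-4\gamma}<K$. Then \eqref{rate} holds on $I_k'$ for all large $k$. The regularity of $D$ was proved in Lemma \ref{bilip}.
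\end{proof}

\appendix
\section{Useful tools}

In this Appendix all norms refer to Lebesgue measure.

\begin{lemma}\label{boxes}
There is an absolute constant $C$ with the following properties.
\begin{itemize}
\item[(i)] Let $P\subset\R^3$ be a cube, and let $\Gamma$ be a square of side $a$ in one of its faces, with sides parallel to the edges of $P$. The averages $\phi_P$ and $\phi_\Gamma$ of $\phi\in H^1(P)$ satisfy
\[
\|\phi-\phi_P\|_{L^6(P)}+a^{1/2}|\phi_\Gamma-\phi_P|\le C\|\nabla\phi\|_{L^2(P)} .
\]
\item[(ii)] Let $R$ be a box whose length is at least the side of its square cross-section, and let $\overline\phi$ be the cross-sectional average of $\phi\in H^1(R)$. Then $\|\phi-\overline\phi\|_{L^6(R)}\le C\|\nabla\phi\|_{L^2(R)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The $L^6$ bound in (i) is the scale-invariant Sobolev-Poincar\'e inequality. Let $P'\subset P$ be the cube with face $\Gamma$. The trace inequality on $P'$ bounds $a^{1/2}|\phi_\Gamma-\phi_{P'}|$, and H\"older's inequality gives $a^{1/2}|\phi_{P'}-\phi_P|\le\|\phi-\phi_P\|_{L^6(P)}$. For (ii), cut $R$ into boxes whose length is between one and two times their width. On each of them $\phi-\overline\phi$ has mean value zero. Apply the Sobolev-Poincar\'e inequality on each box and sum.
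\end{proof}

The last lemma is standard. It follows by iterating the interior $L^p$ and Schauder estimates for the constant coefficient operator $\partial_t+\Delta^2$, starting from the boundedness of $f(v)$.

\begin{lemma}\label{interior}
Let $v$ be a distributional solution of $\partial_tv+\Delta^2v=\Delta f(v)$ in $\{|x-x_0|<R\}\times(t-1,t)$. Suppose that $v$ takes values in a compact interval on which $f$ is smooth. Then $v$ is smooth. Each of its derivatives is bounded in $\{|x-x_0|<R/2\}\times(t-1/2,t)$ by a constant that depends only on the order of the derivative, on $R$, on the interval, and on bounds for finitely many derivatives of $f$ there.
\end{lemma}

\end{document}
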